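\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{{\mathsf T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bourgain--Brezis inequalities on the entire space]{Bourgain--Brezis inequalities with rearrangement-invariant norms on the entire space}
\author{Claude}
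\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a homogeneous elliptic operator of order $m<n$ on $\rn$, for instance $\nabla^m$. We determine all rearrangement-invariant spaces $X_0,\dots,X_m,Y$ such that $\|u\|_Y\leq C\sum_k\|f_k\|_{X_k}$ whenever $\A u=f_0+\dv f_1+\dots+\dv^mf_m$. The criterion is one Hardy-type inequality on the half-line for each $k$, and it requires no assumption on the spaces. It contains the reduction principles of Mihula and of Breit, Cianchi and Spector, as well as the Bourgain--Brezis inequality for the gradient. The optimal target space is also found. The proof constructs one solution of $\A^*\psi=g$ whose derivatives of all orders up to $m$ obey optimal rearrangement estimates simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

The Gagliardo--Nirenberg--Sobolev inequality
\begin{equation}\label{i:gns}
\|u\|_{L^{n/(n-1)}(\rn)}\leq C\|\nabla u\|_{L^1(\rn)},
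\end{equation}
valid for $n\geq2$ and for functions decaying at infinity, has been sharpened in two different ways.

The first is to replace the Lebesgue norms by finer ones. Mihula \cite[Theorem~3.3]{M} proved that, for $m<n$ and rearrangement-invariant spaces $X$ and $Y$, the inequality
\begin{equation}\label{i:sob}
\|u\|_Y\leq C\|\nabla^mu\|_X
\end{equation}
holds if and only if the operator $z\mapsto\int_t^\infty z(s)s^{\frac mn-1}\,ds$ is bounded from $X(0,\infty)$ to $Y(0,\infty)$. Breit, Cianchi and Spector \cite{BCS} showed that this \emph{reduction principle} persists when $\nabla^m$ is replaced by any elliptic operator that is canceling in the sense of Van Schaftingen \cite{VS}. The Lorentz endpoint for such operators goes back to Stolyarov \cite{St}.

The second is to put a part of the gradient into a negative Sobolev space. Bourgain and Brezis \cite{BB1} found that $\dv\psi=g\in L^n$ has a solution in $L^\infty\cap\dot W^{1,n}$. Dually,
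\begin{equation}\label{i:bb}
\|u\|_{L^{n/(n-1)}}\leq C\big(\|f_0\|_{L^1}+\|f_1\|_{L^{n/(n-1)}}\big)\quad\text{whenever }\nabla u=f_0+\dv f_1.
\end{equation}
This is not a formal consequence of \eqref{i:gns}, because neither $f_0$ nor $\dv f_1$ needs to be a gradient. The result was extended to Hodge systems in \cite{BB2}, and to canceling operators, with the same exponent $\frac n{n-1}$, in \cite[Section~9]{VS}. Other critical spaces are treated by Bousquet, Russ, Wang and Yung \cite{BRWY} and in the recent papers \cite{A1,A2,Cu,D}. These results concern bounded solutions with critical regularity, which corresponds to $f_0\in L^1$.

In this paper we combine the two refinements and allow every intermediate negative order. Given an elliptic operator $\A$ of order $m<n$ and a nonempty set $N\subseteq\{0,\dots,m\}$, we consider the inequality
\begin{equation}\label{main}
\|u\|_Y\leq C\sum_{k\in N}\|f_k\|_{X_k}\quad\text{whenever }u\in\U\text{ and }\A u=\sum_{k\in N}\dv^kf_k.
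\end{equation}
Here $Y$ and $X_k$ are rearrangement-invariant spaces, and $\U$ is a class of functions with arbitrarily slow decay at infinity, defined in Section~\ref{s:prel}. For $N=\{0\}$ this is the problem of \cite{M,BCS}, and \eqref{i:bb} corresponds to $N=\{0,1\}$. For $N=\{m\}$ it is a negative-norm inequality of Ne\v cas type; for Orlicz spaces on domains see \cite{BC,BCD}.

The main results are stated in Section~\ref{s:main}. Theorem~\ref{t:red} characterizes \eqref{main} for all choices of the spaces. In particular, if the Boyd indices of $Y$ lie in $(1,\infty)$, then \eqref{i:sob} always improves itself to
\begin{equation}\label{i:self}
\|u\|_Y\leq C\big(\|f_0\|_X+\|f_m\|_Y\big)\quad\text{whenever }\nabla^mu=f_0+\dv^mf_m.
\end{equation}
Theorem~\ref{t:opt} gives the optimal target in \eqref{main}. Both rest on Theorem~\ref{t:sol}, which provides a solution of $\A^*\psi=g$ that does not depend on any function space.

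The proofs occupy Section~\ref{s:proofs}. We correct the canonical solution scale by scale so that the partial sums stay bounded. This general strategy comes from \cite{BB1,BB2}, and choosing a correction according to the direction of the previous partial sum is reminiscent of Uchiyama's construction \cite{U}. The corrections are built from Van Schaftingen's compatibility operator \cite{VS} and from logarithmic cut-offs. The new point is that each cut-off is spread only over those scales at which $s^{(m-k)/n}g^*(s)$ has a given size, however sparse these scales are. This is why no restriction on the spaces appears. One of the necessity arguments uses a laminate of Conti, Faraco and Maggi \cite{CFM}, as was done for Orlicz spaces in \cite{BCD}. Examples are given in Section~\ref{s:ex}.

\section{Preliminaries}\label{s:prel}

Throughout, $1\leq m<n$. Rearrangement-invariant (r.i.) spaces are understood as in \cite{BS}, so they have the Fatou property. We write $f^*$ for the nonincreasing rearrangement of $|f|$, $f^{**}(t)=\frac1t\int_0^tf^*$, $X'$ for the associate space, and $X(0,\infty)$ for the representation space. We freely use that $f\mapsto f^{**}$ is subadditive, that $f^{**}\leq g^{**}$ implies $\|f\|_X\leq\|g\|_X$, that dilations are bounded on $X(0,\infty)$, that $X''=X$, and that $L^1\cap L^\infty\hookrightarrow X\hookrightarrow L^1+L^\infty$.

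For $0\leq\alpha<n$ and $z\geq0$ on $(0,\infty)$, put
\[
H_\alpha z(t)=\int_t^\infty z(s)s^{\frac\alpha n-1}\,ds,\qquad P_\alpha z(t)=t^{\frac\alpha n-1}\int_0^tz(s)\,ds,\qquad S_\alpha=H_\alpha+P_\alpha.
\]
The operators $H_\alpha$ and $P_\alpha$ are mutually adjoint, and $S_\alpha$ has the symmetric kernel $\max\{s,t\}^{\frac\alpha n-1}$. Also, $P_\alpha z\leq P_\alpha z^*$ and $S_\alpha z\leq S_\alpha z^*$. Since $P_\alpha z^*\geq\frac12P_\alpha z^*(s)$ on $[s,2s]$, we have
\begin{equation}\label{p:sup}
\sup_{s\geq t}s^{\frac\alpha n}z^{**}(s)\leq2(P_\alpha z^*)^*(t),\quad t>0.
\end{equation}

A \emph{kernel of order} $\alpha\in(0,n)$ is a matrix-valued function that is smooth on $\rn\setminus\{0\}$ and homogeneous of degree $\alpha-n$. For such a kernel $\Gamma$, O'Neil's inequality \cite{ON} gives
\begin{equation}\label{p:oneil}
(\Gamma*F)^{**}(t)\leq cS_\alpha F^*(t)\leq ct^{\frac\alpha n-1}\|F\|_{L^1}.
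\end{equation}
If $T$ is a Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree $0$, then (see \cite{BK})
\begin{equation}\label{p:cz}
(TF)^*(t)\leq cS_0F^*(t)\quad\text{for }F\in L^2.
\end{equation}

Let $V\neq\{0\}$ and $E$ be finite-dimensional Euclidean spaces, and let $\A=\sum_{|\beta|=m}A_\beta\partial^\beta$ with $A_\beta\in\Hom(V,E)$. Its symbol is $\A(\xi)=\sum A_\beta\xi^\beta$ and its formal adjoint is $\A^*=(-1)^m\sum A_\beta^\tr\partial^\beta$. Let $E_k$ be the space of families $(e_\beta)_{|\beta|=k}$ of elements of $E$. We write $\nabla^k\psi=(\partial^\beta\psi)_{|\beta|=k}$ and, for $E_k$-valued $f$, $\dv^kf=\sum_{|\beta|=k}\partial^\beta f_\beta$. The letter $c$ denotes positive constants depending only on $n$, on $\A$, and on the kernel in question.

The operator $\A$ is \emph{elliptic} if $\A(\xi)$ is injective for all $\xi\neq0$. In that case we put $B(\xi)=\A(\xi)^\tr\A(\xi)$ and denote by $K$ the kernel of order $m$ with Fourier multiplier $i^m\A(\xi)B(\xi)^{-1}$. For bounded compactly supported $g$ and for test functions $\zeta$,
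\begin{equation}\label{p:K}
\A^*(K*g)=g,\qquad K*(\A^*\A\zeta)=\A\zeta,\qquad\big(\nabla^k(K*g)\big)^*\leq cS_{m-k}g^*\quad(0\leq k\leq m).
\end{equation}

For elliptic $\A$, we define $\kappa=\kappa(\A)$ as the least degree of a nonzero homogeneous $E$-valued polynomial $q$ such that
\begin{equation}\label{p:kappa}
q(\xi)\in\A(\xi)V\quad\text{for all }\xi\neq0.
\end{equation}
The choice $q(\xi)=\A(\xi)v$ shows that $\kappa\leq m$. By definition, $\A$ is \emph{canceling} \cite{VS} if and only if $\kappa\geq1$. We have $\kappa(\nabla^m)=m$. Indeed, for $\A=\nabla^m$, \eqref{p:kappa} means that $q_\beta(\xi)=\xi^\beta s(\xi)$ for a scalar function $s$. Then $\xi_2^mq_{(m,0,\dots,0)}=\xi_1^mq_{(0,m,0,\dots,0)}$, so $\xi_1^m$ divides $q_{(m,0,\dots,0)}$, and $q=0$ if its degree is below $m$. In the same way, $\kappa(\nabla^j\Delta)=j$.

The class $\U$ consists of all $u\in L^1_{\rm loc}(\rn;V)$ such that $\int_{\{|x|<R\}}|u|$ grows at most polynomially in $R$ and $|\{|u|>\lambda\}|<\infty$ for all $\lambda>0$. Let $\alpha\in\{1,\dots,n-1\}$. As in \cite{M}, $V_0^\alpha X$ is the set of scalar functions $u$ with $\nabla^\alpha u\in X$ and $|\{|\nabla^ju|>\lambda\}|<\infty$ for all $j<\alpha$ and $\lambda>0$. By the Poincar\'e inequality, such functions satisfy both conditions defining $\U$. We shall use the necessity part of \cite[Theorem~3.3]{M}:
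\begin{equation}\label{p:M}
\text{if }\|u\|_Y\leq C\|\nabla^\alpha u\|_X\text{ on }V_0^\alpha X,\text{ then }\|H_\alpha\|_{X(0,\infty)\to Y(0,\infty)}\leq cC.
\end{equation}

Finally, a \emph{laminate of finite order} is a probability measure on matrices obtained from a Dirac mass by finitely many splittings. A splitting replaces an atom at $\theta F+(1-\theta)G$, where $F-G$ has rank one, by atoms at $F$ and $G$ carrying the fractions $\theta$ and $1-\theta$ of its mass. We need \cite[Lemma~3.2]{MS}: if $\sum p_i\delta_{F_i}$ is such a laminate with barycenter $0$, if $0<\varepsilon<\frac12\min_{i\neq j}|F_i-F_j|$, and if $D$ is a cube, then there is a Lipschitz map $w$ vanishing outside $D$ such that $|\{x\in D:|\nabla w-F_i|<\varepsilon\}|=p_i|D|$ for every $i$.

\section{Main results}\label{s:main}

For elliptic $\A$ and $0\leq k\leq m$, we define an operator $T_k$ and its adjoint $T_k'$ by
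\[
T_k=H_{m-k},\quad T_k'=P_{m-k}\quad\text{if }k<\kappa,\qquad\qquad T_k=T_k'=S_{m-k}\quad\text{if }k\geq\kappa.
\]
The first theorem is the reduction principle for \eqref{main}.

\begin{theorem}\label{t:red}
Assume that $1\leq m<n$ and $\emptyset\neq N\subseteq\{0,\dots,m\}$. Let $\A$ be elliptic of order $m$, and let $Y$ and $X_k$, $k\in N$, be rearrangement-invariant spaces over $\rn$. Then \eqref{main} holds for some $C$ if and only if
\begin{equation}\label{hardy}
T_k\colon X_k(0,\infty)\to Y(0,\infty)\quad\text{is bounded for every }k\in N.
\end{equation}
The best constant in \eqref{main} is comparable to the largest of these operator norms, with constants depending only on $n$ and $\A$.

If $\A$ is not elliptic and $\{0,m\}\subseteq N$, then \eqref{main} fails for every choice of the spaces.
\end{theorem}

For $\A=\nabla^m$, condition \eqref{hardy} asks for $H_{m-k}\colon X_k\to Y$ when $k<m$, and for the boundedness of the Calder\'on operator $S_0\colon X_m\to Y$ when $k=m$. Taking $N=\{0\}$ gives \cite[Theorem~3.3]{M}, and for $\kappa\geq1$ it gives the criterion of \cite{BCS}. The operator $S_0$ is bounded on $Y(0,\infty)$ exactly when the Boyd indices of $Y$ lie in $(1,\infty)$, in the normalization where both indices of $L^p$ equal $p$ \cite[Chapter~3, Section~5]{BS}. This yields \eqref{i:self}.

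The next theorem describes the optimal target space.

\begin{theorem}\label{t:opt}
Let $\A$, $N$ and $X_k$ be as in the first part of Theorem~\ref{t:red}, and put
\[
\sigma(g)=\sum_{k\in N}\|T_k'g^*\|_{X_k'(0,\infty)}.
\]
If $T_k'\chi_{(0,1)}\in X_k'(0,\infty)$ for all $k\in N$, then $\sigma$ is a rearrangement-invariant norm, and its associate norm defines the smallest rearrangement-invariant space $Y$ for which \eqref{main} holds. Otherwise \eqref{main} holds for no such space.
\end{theorem}

The sufficiency in Theorem~\ref{t:red} comes from the following solvability result. Let $\HH$ denote the space of compactly supported $h\in W^{m,\infty}(\rn;E)$ with $\A^*h=0$.

\begin{theorem}\label{t:sol}
Let $\A$ be elliptic of order $m<n$. For every bounded compactly supported $g\colon\rn\to V$ there is $h\in\HH$ such that the solution $\psi=K*g-h$ of $\A^*\psi=g$ satisfies, for all $t>0$,
\begin{align}
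(\nabla^k\psi)^*(t)&\leq c\sup_{s\geq t}s^{\frac{m-k}n}g^{**}(s),&&0\leq k<\kappa,\label{sol1}\\
(\nabla^k\psi)^*(t)&\leq c\,S_{m-k}g^*(t),&&\kappa\leq k\leq m.\label{sol2}
\end{align}
\end{theorem}

\begin{remark}
For $\A=\nabla$ we obtain a single solution of $\dv\psi=g$ with $\|\psi\|_{L^\infty}\leq c\|g\|_{L^{n,\infty}}$ and $\|\nabla\psi\|_{L^p}\leq C_p\|g\|_{L^p}$ for all $1<p<\infty$ at once.
\end{remark}

\section{Proofs of main results}\label{s:proofs}

Up to and including Proposition~\ref{pr:chain}, $\A$ is elliptic, $0\leq k<\kappa$ is fixed, and $\alpha=m-k\geq1$. We begin with the only consequence of $k<\kappa$ that is needed. For $k=0$ the argument is that of \cite{VS}.

\begin{lemma}\label{l:Psi}
There is a smooth map $\Psi\colon\rn\to\Hom(E_k,E)$, compactly supported in $\{|x|<2\}$, such that $\A^*\Psi=0$ and $\nabla^k\Psi=\Id_{E_k}$ on $\{|x|\leq1\}$.
\end{lemma}

\begin{proof}
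The symmetric matrix
\[
\mathcal L(\xi)=\det B(\xi)\Id_E-\A(\xi)\operatorname{adj}B(\xi)\A(\xi)^\tr
\]
is a homogeneous polynomial of degree $\nu=2m\dim V$. For $\xi\neq0$ it is a positive multiple of the orthogonal projection onto $(\A(\xi)V)^\perp$. Hence $\A^*\mathcal L(\partial)=0$. Since $k<\kappa$, multiplication by $\mathcal L(\xi)$ is injective on the homogeneous $E$-valued polynomials of degree $k$. With respect to the inner product $\sum_\beta\beta!\,p_\beta\cdot q_\beta$ of coefficients, the adjoint of this multiplication is $\mathcal L(\partial)$. Thus $\mathcal L(\partial)$ maps the homogeneous polynomials of degree $k+\nu$ onto those of degree $k$. Choose $p_e$, depending linearly on $e\in E_k$, with $\mathcal L(\partial)p_e=\sum e_\beta x^\beta/\beta!$. Set $\Psi e=\mathcal L(\partial)(\zeta p_e)$, where $\zeta\in C_c^\infty(\{|x|<2\})$ equals $1$ near the closed unit ball.
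\end{proof}

We write $Iw=|\cdot|^{\alpha-n}*w$, and $[\,\cdot\,]$ for the H\"older seminorm of exponent $\frac12$. An \emph{$r$-block} is a compactly supported function $w$ with
\[
0\leq w\leq r^{-\alpha}\qquad\text{and}\qquad\int w\leq r^{n-\alpha}.
\]
Splitting the integral at $|x-y|=r$ shows that $|\cdot|^{\gamma-n}*w\leq C_\gamma r^{\gamma-\alpha}$ for $0<\gamma<n$. A kernel $\Gamma$ of order $\alpha$ satisfies
\[
|\Gamma(x)-\Gamma(x')|\leq c|x-x'|^{\frac12}\big(|x|^{\alpha-\frac12-n}+|x'|^{\alpha-\frac12-n}\big).
\]
Therefore
\begin{equation}\label{block}
I|F|\leq c\quad\text{and}\quad[\Gamma*F]\leq cr^{-\frac12}\qquad\text{if $|F|$ is an $r$-block.}
\end{equation}

The following lemma dominates the potential of a block by derivatives of null fields of $\A^*$, up to a small multiple of the potential of a coarser block. The intermediate radii may be arbitrarily far apart.

\begin{lemma}\label{l:step}
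There is an integer $L\geq1$, depending only on $n$ and $\A$, with the following property. Let $r=\rho_0<\dots<\rho_{2L}=\rho$ satisfy $\rho_{l+1}\geq2\rho_l$, and let $w$ be an $r$-block. Then there exist
\begin{itemize}
\item a $\rho$-block $w'$, and $\rho_l$-blocks $v_l$ for $L\leq l<2L$,
\item at most countably many cubes $Q$ with side lengths $\ell_Q\leq c\rho$, such that the cubes $3Q$ lie in a bounded set and have overlap at most $c$,
\item smooth maps $\Theta_Q\colon\rn\to\Hom(E_k,E)$, supported in $3Q$, with $\A^*\Theta_Q=0$,
\end{itemize}
such that the matrix fields $M_Q=\nabla^k\Theta_Q$ satisfy
\begin{gather}
\sum_Qe\cdot M_Qe\geq Iw-\tfrac1{16}Iw'\quad\text{for every unit vector }e\in E_k,\label{a}\\
\sum_Q|M_Q|\leq cIw',\qquad[M_Q]\leq cr^{-\frac12},\label{b}\\
\sum_Q|\nabla^p\Theta_Q|\leq c\sum_{l=L}^{2L-1}\rho_l^{m-p}v_l\quad\text{for }0\leq p\leq m.\label{d}
\end{gather}
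\end{lemma}

\begin{proof}
Until $L$ is chosen, the constants do not depend on it. Let $\tau=r^{n-\alpha}\rho^{-n}$, and let $\Omega$ be the set where the Hardy--Littlewood maximal function of $w$ exceeds $\tau$. This set is open and bounded, $|\Omega|\leq c\rho^n$, and $w\leq\tau$ a.e.\ outside it. Take a Whitney decomposition of $\Omega$ into cubes $Q$ such that the cubes $3Q$ lie in $\Omega$ and have bounded overlap. Then $\ell_Q\leq c\rho$, and $w_Q=w\chi_Q$ satisfies $\int w_Q\leq c\tau|Q|$. For a suitable $c_0=c_0(n)$, the function
\[
w'=c_0^{-1}\big(\rho^{-\alpha}\chi_\Omega+(\rho/r)^{n-\alpha}w\chi_{\rn\setminus\Omega}\big)
\]
is a $\rho$-block. Put $s_Q=\ell_Qr/\rho$ and $a_Q=(\ell_Q/\rho)^\alpha=(s_Q/r)^\alpha\leq c$. Then
\begin{equation}\label{wQ}
\int w_Q\leq ca_Qs_Q^{n-\alpha},\qquad a_Q\chi_{3Q}\leq c\rho^{-\alpha}I\chi_Q,\qquad\sum_Q\rho^{-\alpha}I\chi_Q\leq c_0Iw'.
\end{equation}

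Fix $Q$ and put $R_l=\ell_Q\rho_l/\rho$, so that $R_L\geq2^Ls_Q$ and $2R_{2L-1}\leq\ell_Q$. With $\eta=L^{-1/n}$ and $b_Q=(\eta s_Q)^{\alpha-n}$, define
\[
\Theta_Q=\frac{b_Q}L\sum_{l=L}^{2L-1}w_Q*\big(R_l^k\Psi(\cdot/R_l)\big).
\]
This field is supported in $3Q$ and is annihilated by $\A^*$. Moreover,
\[
M_Q=b_Q\,w_Q*\Xi,\qquad\text{where }\Xi=\frac1L\sum_{l=L}^{2L-1}(\nabla^k\Psi)(\cdot/R_l).
\]
The annuli $\{R_l<|x|<2R_l\}$ are disjoint. So at each point at most one summand of $\Xi$ differs from both $\Id$ and $0$, and all of them equal $\Id$ on $\{|x|\leq R_L\}$. Hence $e\cdot\Xi e\geq\chi_{\{|x|\leq R_L\}}-c/L$ for unit vectors $e$. Since $b_Q\int w_Q\leq cL^{1-\alpha/n}a_Q$, we get
\[
e\cdot M_Q(x)e\geq b_Q\int_{|x-y|\leq R_L}w_Q(y)\,dy-cL^{-\frac\alpha n}a_Q.
\]
On the other hand, splitting $Iw_Q(x)$ at the radii $\eta s_Q$ and $R_L$ and using $w_Q\leq r^{-\alpha}$ and \eqref{wQ}, we find that
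\[
Iw_Q(x)\leq cL^{-\frac\alpha n}a_Q+b_Q\int_{|x-y|\leq R_L}w_Q(y)\,dy+c2^{-L}a_Q.
\]
We use these two estimates for $x\in3Q$. Outside $3Q$ we have $M_Q=0$ and
\[
Iw_Q\leq c\tau I\chi_Q\leq c2^{-L}\rho^{-\alpha}I\chi_Q.
\]
Also $I(w\chi_{\rn\setminus\Omega})\leq c_02^{-L}Iw'$. Summing over $Q$ and using \eqref{wQ}, we arrive at
\[
Iw\leq\sum_Qe\cdot M_Qe+c\big(L^{-\frac\alpha n}+2^{-L}\big)Iw'.
\]
We now fix $L$ so large that \eqref{a} holds. From here on the constants may depend on $L$.

We have $|M_Q|\leq ca_Q\chi_{3Q}$ and $|\nabla M_Q|\leq ca_Q/s_Q$. The first bound and \eqref{wQ} give the first half of \eqref{b}. The two bounds together give
\[
[M_Q]\leq ca_Qs_Q^{-\frac12}=cr^{-\frac12}(s_Q/r)^{\alpha-\frac12}\leq cr^{-\frac12}.
\]

Finally, let $v_{Q,l}=b_QR_l^{-\alpha}w_Q*\chi_{\{|x|<2R_l\}}$. Since $k+\alpha=m$ and $R_l\leq c\rho_l$, we have $|\nabla^p\Theta_Q|\leq c\sum_l\rho_l^{m-p}v_{Q,l}$ for $p\leq m$. As $a_QR_l^{-\alpha}=\rho_l^{-\alpha}$,
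\[
v_{Q,l}\leq c\rho_l^{-\alpha}\chi_{3Q}\qquad\text{and}\qquad\int v_{Q,l}\leq c\rho_l^{-\alpha}(\rho_l/\rho)^n|Q|.
\]
By bounded overlap and $|\Omega|\leq c\rho^n$, the function $\sum_Qv_{Q,l}$ is $c$ times a $\rho_l$-block. This proves \eqref{d}.
\end{proof}

The next proposition is the core of the proof. Its bounds do not depend on the number of blocks, and the correction uses only the scales in $J$.

\begin{proposition}\label{pr:chain}
Let $\Gamma$ be a kernel of order $\alpha$ whose values are linear maps into $E_k$. Let $J\subset\Z$ be finite, let $d\geq0$ be an integer, and let $|F_j|$ be a $2^{j-d}$-block for each $j\in J$. Then there are $h\in\HH$ and $2^j$-blocks $v_j$, $j\in J$, such that
\[
\Big\|\Gamma*\sum_{j\in J}F_j-\nabla^kh\Big\|_{L^\infty}\leq c(d+1),\qquad|\nabla^ph|\leq c(d+1)\sum_{j\in J}2^{j(m-p)}v_j\quad(0\leq p\leq m).
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume that $|\Gamma(x)|\leq\frac12|x|^{\alpha-n}$. List $J$ in decreasing order, and split it into $2L+d$ subsets according to the position in the list modulo $2L+d$. It suffices to prove the assertion, with $c$ in place of $c(d+1)$, for the sum of the $F_j$ over one subset $j_1>\dots>j_\nu$. The blocks $v_j$ are still indexed by all of $J$.

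Put $r_i=2^{j_i-d}$. For $i\geq2$ there are $2L+d-1$ elements of $J$ strictly between $j_i$ and $j_{i-1}$. The smallest $2L-1$ of them do not exceed $j_{i-1}-d-1$. The corresponding numbers $2^j$ can therefore serve as $\rho_1,\dots,\rho_{2L-1}$ in Lemma~\ref{l:step}, with $r=r_i$ and $\rho=r_{i-1}$.

We first go from fine scales to coarse ones. Let $w_\nu=\frac12|F_{j_\nu}|$. For $i=\nu,\dots,2$, apply Lemma~\ref{l:step} to the $r_i$-block $w_i$. It yields $w_i'$, $\Theta_{i,Q}$ and $M_{i,Q}$, and we define the $r_{i-1}$-block
\[
w_{i-1}=\tfrac12\big(|F_{j_{i-1}}|+w_i'\big).
\]
With $U_i=Iw_i$, we have
\begin{equation}\label{U}
U_i\leq c,\qquad|\Gamma*F_{j_i}|\leq U_i,\qquad Iw_i'\leq2U_{i-1}.
\end{equation}

We now go from coarse scales to fine ones. Let $\sigma_1=\phi_1=\Gamma*F_{j_1}$. For $i\geq2$, let $e_{i,Q}$ be the value of $\sigma_{i-1}/|\sigma_{i-1}|$ at the center of $Q$, or $0$ if $\sigma_{i-1}$ vanishes there, and put
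\[
\phi_i=\Gamma*F_{j_i}-2\sum_QM_{i,Q}e_{i,Q},\qquad\sigma_i=\sigma_{i-1}+\phi_i.
\]
By \eqref{block}, \eqref{b}, \eqref{U} and bounded overlap,
\[
[\phi_i]\leq cr_i^{-\frac12}\quad(i\geq1),\qquad|\phi_i|\leq c(U_i+U_{i-1})\leq c\quad(i\geq2).
\]
Summing a geometric series gives $[\sigma_{i-1}]\leq cr_{i-1}^{-1/2}$. The cubes used at step $i$ satisfy $\ell_Q\leq cr_{i-1}$, so the oscillation of $\sigma_{i-1}$ on each $3Q$ is at most a constant $c_1$.

Let $\Lambda>c_1$, and consider a point $x$ with $|\sigma_{i-1}(x)|\geq\Lambda$. Put $e=\sigma_{i-1}(x)/|\sigma_{i-1}(x)|$. Then $|e_{i,Q}-e|\leq2c_1/\Lambda$ whenever $x\in3Q$. Hence \eqref{a}, \eqref{b} and \eqref{U} show that, at $x$,
\[
e\cdot\phi_i\leq U_i-2\big(U_i-\tfrac18U_{i-1}\big)+\frac c\Lambda U_{i-1}.
\]
The elementary inequality $|a+b|\leq|a|+\frac{a\cdot b}{|a|}+\frac{|b|^2}{2|a|}$, together with $|\phi_i|^2\leq c(U_i+U_{i-1})$, now gives
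\[
|\sigma_i|\leq|\sigma_{i-1}|-U_i+\tfrac14U_{i-1}+\frac c\Lambda(U_i+U_{i-1}).
\]
Fix $\Lambda$ so large that the last coefficient is at most $\frac14$. Then
\[
|\sigma_i|+\tfrac12U_i\leq|\sigma_{i-1}|+\tfrac12U_{i-1}\qquad\text{wherever }|\sigma_{i-1}|\geq\Lambda.
\]
At all other points, $|\sigma_i|+\frac12U_i\leq\Lambda+c$. By induction on $i$ we conclude that $|\sigma_\nu|\leq c$ everywhere.

Set $h=2\sum_{i\geq2}\sum_Q\Theta_{i,Q}e_{i,Q}$. By \eqref{d}, this series and its derivatives up to order $m$ converge boundedly, with supports in a fixed bounded set. So $h\in\HH$, and $\Gamma*\sum_iF_{j_i}-\nabla^kh=\sigma_\nu$. Each $j\in J$ supplies an intermediate radius for at most one $i$. Thus \eqref{d} also gives the required bounds on $\nabla^ph$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sol}]
We may assume that $g\neq0$. Put $t_j=2^{jn}$ and choose $j_0$ with $g^*(t_{j_0})\geq\frac12\|g\|_{L^\infty}$. Let
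\[
\lambda_j=2g^*(t_{j-1}),\qquad J=\{j\geq j_0:\lambda_j>0\},\qquad\omega_\alpha(t)=\sup_{s\geq t}s^{\frac\alpha n}g^{**}(s).
\]
The set $J$ is finite. By a \emph{$j$-piece} we mean a compactly supported function $W$ with $0\leq W\leq\lambda_j$ and $\int W\leq\lambda_jt_j$. The function $\lambda_j\chi_{\{|g|>g^*(t_j)\}}$ is a $j$-piece, and the sum of these functions over $j\in J$ dominates $|g|$. Since $\lambda_jt_j\leq c\int_{t_{j-2}}^{t_{j-1}}g^*$, for $0\leq\alpha\leq m$ we have
\begin{gather}
2^{j\alpha}\lambda_j\leq c\,\omega_\alpha(t)\quad\text{if }t_j\geq t,\qquad\qquad t^{\frac\alpha n-1}\sum_{t_j<t}\lambda_jt_j\leq c\,\omega_\alpha(t),\label{lam1}\\
\sum_{j\in J}2^{j\alpha}\lambda_j\min\{1,t_j/t\}\leq\sum_{j\in J}\lambda_jt_j\max\{t_j,t\}^{\frac\alpha n-1}\leq cS_\alpha g^*(t).\label{lam2}
\end{gather}
Finally, define
\[
J^\alpha=\big\{j\in J:\ 2^{j'(\alpha-\frac12)}\lambda_{j'}\leq2^{j(\alpha-\frac12)}\lambda_j\ \text{ for all }j'\in J,\ j'\geq j\big\}.
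\]

\emph{Step 1: correction of one derivative.} Let $0\leq k<\kappa$ and $\alpha=m-k$. Let $\Gamma$ be as in Proposition~\ref{pr:chain}, and let $F=\sum_{j\in J}F_j$, where $|F_j|$ is a $j$-piece. We claim that there are $h\in\HH$ and $j$-pieces $W_j$ such that
\begin{equation}\label{claim}
(\Gamma*F-\nabla^kh)^{**}\leq c\,\omega_\alpha,\qquad|\nabla^ph|\leq c\sum_{j\in J^\alpha}2^{j(m-p)}W_j\quad(0\leq p\leq m).
\end{equation}

For $j\in J$, let $j^\sharp$ be a point where $j'\mapsto2^{j'(\alpha-1/2)}\lambda_{j'}$ attains its maximum over $J\cap[j,\infty)$. Then $j^\sharp\in J^\alpha$ and
\begin{equation}\label{host}
2^{j\alpha}\lambda_j\leq2^{-(j^\sharp-j)/2}\,2^{j^\sharp\alpha}\lambda_{j^\sharp}.
\end{equation}
For $i\in\Z$, put
\[
J_i=\{j\in J^\alpha:2^{i-1}<2^{j\alpha}\lambda_j\leq2^i\},\qquad F^{(i)}=\sum_{j:\,j^\sharp\in J_i}F_j.
\]
For $j\in J_i$ and $d\geq0$, let $F_{j,d}=F_{j-d}$ if $j-d\in J$ and $(j-d)^\sharp=j$, and let $F_{j,d}=0$ otherwise. Then $F^{(i)}=\sum_d\sum_{j\in J_i}F_{j,d}$. By \eqref{host}, $2^{d/2-i}|F_{j,d}|$ is a $2^{j-d}$-block.

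Apply Proposition~\ref{pr:chain} with the set $J_i$ for each of the finitely many relevant $d$, multiply by $2^{i-d/2}$, and add the results. The series $\sum(d+1)2^{-d/2}$ converges, and for $j\in J_i$ a $2^j$-block multiplied by $2^{i-1}$ is a $j$-piece. We thus obtain $h_i\in\HH$ and $j$-pieces $W_j$ with
\begin{equation}\label{hi}
\|\Gamma*F^{(i)}-\nabla^kh_i\|_{L^\infty}\leq c2^i,\qquad|\nabla^ph_i|\leq c\sum_{j\in J_i}2^{j(m-p)}W_j.
\end{equation}
The function $h=\sum_ih_i$ satisfies the second part of \eqref{claim}.

To prove the first part, fix $t>0$. If $J_i$ contains some $j$ with $t_j\geq t$, then $2^i\leq c\,\omega_\alpha(t)$ by \eqref{lam1}. By \eqref{hi} and a geometric sum, these $i$ together contribute to $\Gamma*F-\nabla^kh$ a function bounded by $c\,\omega_\alpha(t)$. The remaining $i$ involve only functions $F_j$ and $W_j$ with $t_j<t$. By \eqref{p:oneil} and \eqref{hi}, their contribution to $(\Gamma*F-\nabla^kh)^{**}(t)$ is at most
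\[
ct^{\frac\alpha n-1}\sum_{t_j<t}\lambda_jt_j+\frac ct\sum_{t_j<t}2^{j\alpha}\lambda_jt_j\leq c\,\omega_\alpha(t).
\]
This proves \eqref{claim}.

\emph{Step 2: the effect on higher derivatives.} Let $h$ be as in Step~1. Since $W_j^{**}(t)\leq\lambda_j\min\{1,t_j/t\}$, it follows from \eqref{claim} and \eqref{lam2} that
\begin{equation}\label{hS}
(\nabla^ph)^{**}\leq cS_{m-p}g^*\quad\text{for }0\leq p\leq m.
\end{equation}
If $k<p\leq m$, then $\gamma=m-p\leq\alpha-1$. By the definition of $J^\alpha$,
\[
2^{j'\gamma}\lambda_{j'}\leq2^{-(j'-j)/2}\,2^{j\gamma}\lambda_j\quad\text{for }j\leq j'\text{ in }J^\alpha.
\]
So the sum of $2^{j\gamma}\lambda_j$ over those $j\in J^\alpha$ with $t_j\geq t$ is at most $c$ times its first term. Together with \eqref{lam1}, this gives
\begin{equation}\label{homega}
(\nabla^ph)^{**}\leq c\,\omega_{m-p}\quad\text{for }k<p\leq m.
\end{equation}

\emph{Step 3: iteration.} We construct $h^{(k)}\in\HH$ for $k=\kappa-1,\dots,0$, in this order. Let $\bar h$ be the sum of the corrections already constructed. Since $\bar h$ has compact support, $\bar h=K_0*\nabla^m\bar h$, where $K_0$ is the kernel of order $m$ with multiplier $\big((-i\xi)^\beta/\sum_{|\beta'|=m}\xi^{2\beta'}\big)_{|\beta|=m}$. Hence
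\[
\nabla^k(K*g-\bar h)=\Gamma*F,\qquad F=(g,\nabla^m\bar h),\qquad\Gamma=(\nabla^kK,-\nabla^kK_0),
\]
and $\Gamma$ is a kernel of order $m-k$. By \eqref{claim} with $p=m$ for the earlier corrections, $|F|$ is dominated by $c$ times a sum of $j$-pieces, one for each $j\in J$. Thus $F/c$ has a decomposition as in Step~1. Let $h^{(k)}$ be $c$ times the correction that Step~1 gives for $F/c$.

Put $h=\sum_{k<\kappa}h^{(k)}$ and $\psi=K*g-h$. For $k<\kappa$, the function $\nabla^k\big(K*g-\sum_{p\geq k}h^{(p)}\big)$ is controlled by \eqref{claim}, and each $\nabla^kh^{(p)}$ with $p<k$ is controlled by \eqref{homega}. This proves \eqref{sol1}. Estimate \eqref{sol2} follows from \eqref{p:K}, \eqref{hS} and the inequality $S_\alpha g^*(t/2)\leq2S_\alpha g^*(t)$.
\end{proof}

The next lemma justifies the duality argument for all functions in $\U$.

\begin{lemma}\label{l:rep}
Let $\A$ be elliptic, let $u\in\U$, and let $\A u=\sum_{k\in N}\dv^kf_k$, where $S_{m-k}f_k^*\in L^1+L^\infty$ for all $k\in N$. Then, for bounded compactly supported $g$ and for $h\in\HH$,
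\begin{equation}\label{rep}
\int u\cdot g=\sum_{k\in N}(-1)^k\int f_k\cdot\nabla^k(K*g-h).
\end{equation}
\end{lemma}

\begin{proof}
The adjoint $\mathcal K_k$ of $g\mapsto(-1)^k\nabla^k(K*g)$ satisfies $(\mathcal K_kf)^*\leq cS_{m-k}f^*$, by \eqref{p:oneil} or \eqref{p:cz}. Our assumption implies that $f_k^*(t)\to0$ and $S_{m-k}f_k^*(t)\to0$ as $t\to\infty$. Approximate $f_k$ by its restrictions to $\{|x|\leq R,\ |f_k|\leq R\}$. By dominated convergence, the images of these restrictions under $\mathcal K_k$ converge in $L^1+L^\infty$ to a function $\mathcal K_kf_k$, which obeys the same estimate. Thus $u_0=\sum_k\mathcal K_kf_k$ belongs to $\U$. Since $\int f_k^*S_{m-k}g^*=\int g^*S_{m-k}f_k^*<\infty$, the limit also gives \eqref{rep} with $u_0$ in place of $u$ and with $h=0$.

Take $g=\A^*\A\zeta$ for a test function $\zeta$. By \eqref{p:K} and the equation for $u$, we get $\A^*\A(u-u_0)=0$. By ellipticity, the Fourier transform of the tempered distribution $u-u_0$ is supported at the origin. So $u-u_0$ is a polynomial in $\U$, and therefore $u=u_0$.

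Finally, if $h\in\HH$ is smooth, then $\sum_k(-1)^k\int f_k\cdot\nabla^kh=\int u\cdot\A^*h=0$. The general case follows by mollifying $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}]
\emph{Sufficiency.} Assume \eqref{hardy}, and let $C_k$ be the norm of $T_k$. Let $u\in\U$ and $f_k\in X_k$ satisfy the equation in \eqref{main}. If $k\geq\kappa$, then $S_{m-k}f_k^*\in Y(0,\infty)\subseteq L^1+L^\infty$. If $k<\kappa$, then $\alpha=m-k\geq1$ and $H_\alpha f_k^*(1)<\infty$, so
\[
S_\alpha f_k^*(t)\leq\max\{1,t^{\frac\alpha n-1}\}\,S_\alpha f_k^*(1),
\]
and this function again lies in $L^1+L^\infty$. Thus Lemma~\ref{l:rep} applies.

Let $g$ be bounded with compact support, and let $\psi$ be given by Theorem~\ref{t:sol}. By \eqref{sol1}, \eqref{sol2}, \eqref{p:sup} and duality,
\[
\|\nabla^k\psi\|_{X_k'}\leq c\|T_k'g^*\|_{X_k'(0,\infty)}\leq cC_k\|g\|_{Y'}.
\]
By \eqref{rep}, $|\int u\cdot g|\leq c\sum_kC_k\|f_k\|_{X_k}\|g\|_{Y'}$. Taking the supremum over $g$, we obtain
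\[
\|u\|_Y\leq c\sum_{k\in N}C_k\|f_k\|_{X_k}.
\]

\emph{Necessity.} Assume \eqref{main}. Fix $k\in N$ and put $\alpha=m-k$. In (i)--(iii) all $f_p$ with $p\neq k$ are zero. By the Fatou property and the inequality $P_\alpha z\leq P_\alpha z^*$, it suffices to estimate $P_\alpha z$ for nonincreasing simple functions $z\geq0$ with bounded support. We write $b_n$ for the volume of the unit ball.

(i) \emph{The operator $H_\alpha$ for $k<m$.} Let $u_0\in V_0^\alpha X_k$, and let $v\in V$ be a unit vector. Then $\A(u_0v)=\dv^kf_k$ for some $f_k$ with $|f_k|\leq c|\nabla^\alpha u_0|$. Hence $\|u_0\|_Y\leq cC\|\nabla^\alpha u_0\|_{X_k}$, and \eqref{p:M} gives $\|H_\alpha\|\leq cC$.

(ii) \emph{The operator $P_\alpha$ for $\kappa\leq k<m$.} Multiplying a polynomial of degree $\kappa$ by a power of $\xi_1$, we find a nonzero homogeneous $q$ of degree $k$ that satisfies \eqref{p:kappa}. The kernel $\Phi$ with multiplier $(-i)^mB(\xi)^{-1}\A(\xi)^\tr q(i\xi)$ has order $\alpha$ and satisfies $\A\Phi=q(\partial)\delta_0$. In particular $\Phi\neq0$. So there are an open cone $\mathcal C$, a unit vector $v$ and $\delta\in(0,1)$ such that
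\[
v\cdot\Phi(x-y)\geq\delta|x|^{\alpha-n}\quad\text{for }x\in\mathcal C,\ |y|\leq\delta|x|.
\]
Put $\varrho(y)=z(b_n|y|^n)$ and $u=\Phi*\varrho\in\U$. Then $\A u=\dv^kf_k$ with $|f_k|\leq c\varrho$, so $\|u\|_Y\leq cC\|z\|_{X_k(0,\infty)}$. For $x\in\mathcal C$ and $t=b_n\delta^n|x|^n$, splitting the integral at $|y|=2|x|$ gives
\[
\int_{|y|>\delta|x|}|x-y|^{\alpha-n}\varrho(y)\,dy\leq c\big(t^{\frac\alpha n}z(t)+H_\alpha z(t)\big)\leq cH_\alpha z(t/2).
\]
Consequently $P_\alpha z(t)\leq c\big(|u(x)|+H_\alpha z(t/2)\big)$. The map $x\mapsto t$ sends Lebesgue measure on $\mathcal C$ to a constant multiple of Lebesgue measure on $(0,\infty)$. Taking norms and using (i), we get $\|P_\alpha\|\leq cC$.

(iii) \emph{The operators $H_0$ and $P_0$ for $k=m$.} Let $u_0$ be a bounded compactly supported scalar function such that $\partial_ju_0=\sum_l\partial_lG_{jl}$ for all $j$. For a unit vector $v\in V$ we then have $\A(u_0v)=\dv^mf_m$ with $|f_m|\leq c|G|$. Hence
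\begin{equation}\label{necas}
\|u_0\|_Y\leq cC\|G\|_{X_m}.
\end{equation}
For bounded $z\geq0$ with compact support in $(0,\infty)$, this applies to
\[
u_0(x)=-\frac{n-1}nH_0z(b_n|x|^n),\qquad G(x)=z(b_n|x|^n)\Big(\frac{x\otimes x}{|x|^2}-\Id\Big),
\]
since both $\nabla u_0$ and the divergence of $G$ equal $(n-1)z(b_n|x|^n)x/|x|^2$. By monotone convergence, $\|H_0\|\leq cC$.

To treat $P_0$, let $\langle a,b\rangle$ be the $2\times n$ matrix with diagonal entries $a,b$ and all other entries zero. For a compactly supported Lipschitz map $w\colon\rn\to\R^2$, the function $u_0=\partial_1w_1$ satisfies
\[
\partial_1u_0=\partial_1(\partial_1w_1-\partial_2w_2)+\partial_2(\partial_1w_2),\qquad\partial_ju_0=\partial_1(\partial_jw_1)\quad(j\geq2).
\]
So \eqref{necas} applies with some $G$ such that $|G|\leq c\dist(\nabla w,\R\langle1,1\rangle)$.

We use the staircase laminate of \cite{CFM}. Split $\delta_0$ first into the two atoms $\langle\pm1,0\rangle$, and then into the four atoms $\langle\pm1,\pm1\rangle$ of equal mass. For $s=1,2,\dots,2^{\nu-1}$, apply the splittings
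\[
\langle s,-s\rangle=\tfrac13\langle-s,-s\rangle+\tfrac23\langle2s,-s\rangle,\qquad\langle2s,-s\rangle=\tfrac14\langle2s,2s\rangle+\tfrac34\langle2s,-2s\rangle,
\]
together with their negatives. The resulting laminate gives total mass $2^{-\nu-1}$ to $\pm\langle2^\nu,-2^\nu\rangle$, and its other atoms lie on $\R\langle1,1\rangle$. For $0\leq j\leq\nu$, the atoms $\langle a,b\rangle$ with $|a|\geq2^j$ have total mass at least $2^{-j-1}$.

Let $z$ take the positive values $\tau_i$ on intervals of lengths $\mu_i$. Choose disjoint cubes $D_i$ with $|D_i|=2^\nu\mu_i$. On $D_i$, let $w$ be $2^{-\nu}\tau_i$ times a map realizing the laminate with $\varepsilon=\frac14$, and let $w=0$ elsewhere. Then
\[
\|G\|_{L^\infty(D_i)}\leq c\tau_i,\qquad\|G\|_{L^1(D_i)}\leq c\tau_i\mu_i.
\]
So $\int_F|G|\leq c\sum_i\tau_i\min\{|F\cap D_i|,\mu_i\}$ for every measurable set $F$, whence $G^{**}\leq cz^{**}$.

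Let $t>0$ be such that $\lambda=\frac14z^{**}(t)\geq2^{-\nu}\|z\|_{L^\infty}$. If $\tau_i\geq2\lambda$, choose $j\in\{1,\dots,\nu\}$ with $2^{j-\nu-2}\tau_i<\lambda\leq2^{j-\nu-1}\tau_i$. Then $|u_0|\geq\lambda$ on a subset of $D_i$ of measure at least $2^{\nu-j-1}\mu_i\geq\tau_i\mu_i/(8\lambda)$. Since $4\lambda t=\int_0^tz\leq\int_{\{z\geq2\lambda\}}z+2\lambda t$, we obtain
\[
|\{|u_0|\geq\lambda\}|\geq\frac1{8\lambda}\int_{\{z\geq2\lambda\}}z\geq\frac t4.
\]
Thus $u_0^*(t/5)\geq\frac14z^{**}(t)$ for all such $t$. We insert this in \eqref{necas} and let $\nu\to\infty$. The Fatou property gives $\|P_0\|\leq cC$. Together, (i)--(iii) prove \eqref{hardy}.

\emph{Nonelliptic operators.} Suppose that $\A(\xi)v=0$ for unit vectors $\xi$ and $v$. Let $u_R(x)=\cos(R\,\xi\cdot x)\zeta(x)v$, where $\zeta$ is a nonzero test function. Then $\A u_R$ is the real part of a finite sum of terms $R^je^{iR\xi\cdot x}\zeta_j$ with $j<m$ and fixed test functions $\zeta_j$. Each such term equals
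\[
(\xi\cdot\nabla)^m\big(i^{-m}R^{j-m}e^{iR\xi\cdot x}\zeta_j\big)
\]
plus terms of the same form with smaller $j$. Repeating this until all remaining exponents are negative, we get $\A u_R=f_0+\dv^mf_m$, where $f_0$ and $f_m$ are supported in $\operatorname{supp}\zeta$ and tend to $0$ uniformly as $R\to\infty$. However, $\int|u_R|$ does not tend to $0$, and so neither does $\|u_R\|_Y$. Hence \eqref{main} fails if $\{0,m\}\subseteq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
For each $t$, the number $T_k'g^*(t)$ is the integral of $g^*$ against a nonincreasing weight. Hence it is subadditive in $g$, and it dominates $T_k'g(t)$ when $g\geq0$ is defined on $(0,\infty)$. By duality and Theorem~\ref{t:red}, \eqref{main} therefore holds if and only if $\sigma(g)\leq C'\|g\|_{Y'}$ for some $C'$ and all $g$. This is impossible if $T_k'\chi_{(0,1)}\notin X_k'(0,\infty)$ for some $k\in N$.

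In the opposite case, $\sigma$ is finite on characteristic functions of sets of finite measure, by the boundedness of dilations. The bound $T_k'g^*(t)\geq t^{\frac{m-k}n-1}\int_0^1g^*$ for $t\geq1$ gives the local embedding into $L^1$. The remaining axioms of an r.i.\ norm are immediate. If $Y_0$ is the space defined by the associate norm of $\sigma$, the criterion above reads $Y'\hookrightarrow Y_0'$, that is, $Y_0\hookrightarrow Y$.
\end{proof}

\section{Examples of optimal embeddings}\label{s:ex}

We close with three applications. In the first two, $\A$ is elliptic and canceling, and $\A u=f_0+\dv^mf_m$ with $u\in\U$.

\begin{example}
Let $\mathbb A=[\alpha_0,\alpha_\infty]$ with $\alpha_0\geq0\geq\alpha_\infty$, and let $L^{p,q;\mathbb A}$ denote the Lorentz--Zygmund spaces of \cite{M}. By \cite[Theorem~5.1]{M}, the optimal target for $L^{1,1;\mathbb A}$ in \eqref{i:sob} is $Y=L^{\frac n{n-m},1;\mathbb A}$. Both Boyd indices of $Y$ equal $\frac n{n-m}$. Theorem~\ref{t:red} gives
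\[
\|u\|_{Y}\leq C\big(\|f_0\|_{L^{1,1;\mathbb A}}+\|f_m\|_{Y}\big),
\]
and no smaller r.i.\ space can stand on the left. This cannot be deduced by estimating the Riesz potential of $|f_0|$. Indeed, testing with $\chi_{(0,\varepsilon)}$ shows that $P_m$ is unbounded from $L^{1,1;\mathbb A}$ to $Y$.
\end{example}

\begin{example}
Let $A$ be a Young function whose upper Boyd index is less than $\frac nm$. Its lower index may equal $1$. By \cite[Theorem~6.1 and Remark~6.2]{M}, the optimal Orlicz target $L^{A_m}$ in \eqref{i:sob} satisfies $A_m^{-1}(t)\approx A^{-1}(t)t^{-m/n}$. The reciprocals of its Boyd indices are those of $L^A$ decreased by $\frac mn$, so they lie in $(0,1)$. Hence
\[
\|u\|_{L^{A_m}}\leq C\big(\|f_0\|_{L^A}+\|f_m\|_{L^{A_m}}\big).
\]
\end{example}

\begin{example}
Let $\A$ be elliptic, let $N=\{0,\dots,m-1\}$, and let $X_k=L^1$ for all $k\in N$. The norm $\|T_k'g^*\|_{L^\infty}$ is that of $L^{\frac n{m-k},\infty}$ if $k<\kappa$, and that of $L^{\frac n{m-k},1}$ if $k\geq\kappa$. By Theorem~\ref{t:opt}, the optimal target is
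\[
Y=\sum_{k<\kappa}L^{\frac n{n-m+k},1}+\sum_{\kappa\leq k<m}L^{\frac n{n-m+k},\infty}.
\]
The operator $S_0$ is bounded on each summand, and hence on $Y$. So a further term $\dv^mf_m$ with $f_m\in Y$ may be added to $\A u$ without changing the target. For $\A=\nabla^m$ the second sum is empty, while for $\A=\nabla^{m-2}\Delta$ it has two terms.
\end{example}

\end{document}
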